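# A short proof of Salmasian's exceptional duality for split $E_6$ and $E_7$

Claude

*Autonomous unpublished manuscript*

**Abstract.** Salmasian embedded the irreducible unitary representations of rank two of the split real groups $E_6$ and $E_7$ in the unitary duals of two classical groups, and computed the images of the degenerate principal series. His proof depends on the classification of low rank representations of classical groups. We give a direct proof in which this classification is replaced by conjugation with a simple reflection. The argument also shows that, for $E_6$, every irreducible representation of rank two is a degenerate principal series and remains irreducible on a Borel subgroup.

## 1. Introduction

Let $G$ be the group of real points of the split simply connected group of type $E_n$, $n\in\{6,7\}$. Fix a split maximal torus $A$ in a Borel subgroup $B$. Number the simple roots as in Bourbaki: the nodes $1,3,4,\dots,n$ form a chain, and $2$ is joined to $4$. Write $\varpi_i$ for the fundamental weights.

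Let $P=LN$ be the standard parabolic obtained by deleting node $n$. Its unipotent radical $N$ is abelian. Let $\bar P$ be the opposite parabolic. Let $R=SU$ be the standard parabolic obtained by deleting the nodes in $I$, where $I=\{1,6\}$ for $E_6$ and $I=\{6\}$ for $E_7$. The stabilizer in $S$ of a generic character of the centre of $U$ is (see §4)
$$
S_1=\mathbb R^\times\ltimes Spin(3,4)\quad(E_6),\qquad S_1=SL_2(\mathbb R)\times Spin(4,5)\quad(E_7).
$$

All representations are unitary, on separable Hilbert spaces. Rank is taken in the sense of [Sa07], and is recalled in §2. We prove the two main theorems of [Sa09] in the following form.

**Theorem 1.** *There is a representation $\hat\sigma$ of $S_1U$, irreducible on $U$, with the following property. For every representation $\pi$ of $G$ of rank two there is a representation $\Psi(\pi)$ of $S_1$, unique up to equivalence, such that*
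$$
\pi|_R\cong\operatorname{Ind}_{S_1U}^R\big(\Psi(\pi)\otimes\hat\sigma\big).\tag{1}
$$
*Moreover $\operatorname{Hom}_G(\pi_1,\pi_2)\cong\operatorname{Hom}_{S_1}(\Psi(\pi_1),\Psi(\pi_2))$. In particular, $\Psi$ injects the set $\Pi_2(G)$ of irreducible representations of rank two into the unitary dual of $S_1$.*

Every unitary character of $\bar P$ has the form $\chi=\chi_0\circ\varpi_n$, where $\chi_0$ is a unitary character of $\mathbb R^\times$. Put $\pi_\chi=\operatorname{Ind}_{\bar P}^G\chi$.

**Theorem 2.** *The representation $\pi_\chi$ has rank two.*

1. *For $E_6$, $\Psi(\pi_\chi)$ is the character $\chi|_{S_1}$, and $\pi_\chi$ is irreducible.*
2. *For $E_7$, $\Psi(\pi_\chi)$ is the tensor product of the principal series of $SL_2(\mathbb R)$ induced from $\chi_0$ and the trivial representation of $Spin(4,5)$. The representation $\pi_\chi$ is irreducible if and only if $\chi_0\neq\operatorname{sgn}$.*

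In [Sa09, §2] the characters considered have $\chi_0=|\cdot|^{it}$, so the exception does not arise there. If [Sa09, Theorem 1.2] is read for all unitary characters, its irreducibility assertion needs this one exception. The remaining theorem of [Sa09] is proved in §6. Throughout, [Sa09] refers to the arXiv version.

### Previous work

The only earlier proof I know is Salmasian's. Its central step is the equality of von Neumann algebras $\pi(R)''=\pi(G)''$. Following Howe [H], he passes to a rank one representation of the Levi factor of the Heisenberg parabolic. He then uses the comparison of two notions of rank [Sa07, §6], Li's classification [Li] for $Spin(6,6)$, and an adaptation of Scaramuzzi's classification [Sc] for $GL_6$. Dvorsky and Sahi [DS] use Howe's induction to prove an analogous equality for representations supported on a singular orbit in a Jordan algebra. That hypothesis excludes the $\pi_\chi$.

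To find the rank of $\pi_\chi$, Salmasian uses the purity theorem of [Sa07], dimensions of coadjoint orbits, $K$-types, and the uniqueness of the minimal representation. Irreducibility of the spherical $\pi_\chi$ is a further input, known from $K$-type calculations (see [Sah], [MS]).

### What is new

The proofs of Theorems 1 and 2 below use none of those results, and need no enumeration of roots.

The new step is Proposition 5. For a suitable simple root $\alpha$, with reflection $w$, the root group of $\alpha$ acts by operators in $\pi(B\cap wBw^{-1})''$. The reason is that a dilation invariant function on $\mathbb R$ is constant almost everywhere. This algebra is stable under $w$, so it also contains the operators from the root group of $-\alpha$.

The conclusions of Proposition 5 about $B$, the nonspherical irreducibility criterion, and Corollary 8 go beyond [Sa09].

The idea of comparing von Neumann algebras is Howe's, and the definition of $\Psi$ is Salmasian's. As I recall, irreducibility on $B\cap wBw^{-1}$ also enters the Kazhdan–Savin construction of minimal representations [KS], where it serves to define the action of $w$.

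### Standard tools

We use induction in stages, the projection formula, and the compatibility of induction with direct integrals. We also use that $(\operatorname{Ind}_D^F\eta)|_{F_1}=\operatorname{Ind}_{F_1\cap D}^{F_1}\eta$ when $F_1D$ is open and conull in $F$. Two further standard facts are needed.

**(I) Imprimitivity** [F, Ch. 6]. Let $D$ be a closed subgroup of $F$. Induction is an equivalence from the category of representations of $D$ to the category of representations of $F$ equipped with an equivariant projection-valued measure on $F/D$. On an induced representation, this measure is multiplication by indicator functions.

**(II) The Schrödinger model** [W], [Ku]. Let $H$ be the Heisenberg group of a real symplectic space $V$, and let $\psi$ be a nontrivial central character. Every representation of $H$ with this central character is a multiple of one irreducible representation $\sigma$.

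Fix a Lagrangian in $V$, let $\Lambda\subset H$ be the corresponding maximal abelian subgroup, and extend $\psi$ to $\Lambda$ trivially on the Lagrangian. If a group $D$ acts symplectically on $V$ and preserves the Lagrangian, then $\operatorname{Ind}_{D\Lambda}^{DH}(1\otimes\psi)$ extends $\sigma$. This extension is the restriction of the Weil representation in the following two cases.

- (a) $D$ is a unipotent group acting algebraically.
- (b) $V=\mathbb R^2\otimes W$, where $W$ is a quadratic space of signature $(m,m)$; the Lagrangian is $\ell\otimes W$ for a line $\ell$; and $D=\operatorname{Stab}_{SL_2}(\ell)\times O(W)$. In this case the Weil representation is an ordinary representation of $(SL_2(\mathbb R)\times O(W))\ltimes H$.

## 2. A model for representations of rank two

Normalize the roots by $(\alpha,\alpha)=2$, and write $X_\alpha=\exp(\mathbb Re_\alpha)$ for the root groups. Gothic letters denote Lie algebras. Let $\beta_1$ be the highest root, and let $\beta_2$ be the highest root orthogonal to $\beta_1$. We need the following data, where $M$ is generated by the $X_{\pm\alpha_j}$ with $j\in J$.

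| | $\beta_1$ | $\beta_1+\beta_2$ | $J$ | $M$ |
|---|---|---|---|---|
| $E_6$ | $\varpi_2$ | $\varpi_1+\varpi_6$ | $\{3,4,5\}$ | $SL_4(\mathbb R)$ |
| $E_7$ | $\varpi_1$ | $\varpi_6$ | $\{2,3,4,5\}$ | $Spin(4,4)$ |

The roots orthogonal to both $\beta_1$ and $\beta_2$ are those of $M$, together with $\pm\alpha_7$ for $E_7$. The coefficient of $\alpha_n$ in each $\beta_k$ is $1$.

Let $H_1$ be the Heisenberg group whose roots satisfy $(\alpha,\beta_1)>0$. Let $H_2$ be the Heisenberg group whose roots satisfy $(\alpha,\beta_1)=0<(\alpha,\beta_2)$. Let $H_3$ be the unipotent radical of the standard Heisenberg parabolic of $M$, and put
$$N_\Gamma=H_3\ltimes(H_2\ltimes H_1).$$

For $k=1,2$, take an infinite-dimensional irreducible representation $\rho_k$ of $H_k$. The Weil representation extends $\rho_1$ to a representation $\tilde\rho_1$ of $N_\Gamma$, and $\rho_2$ to a representation $\tilde\rho_2$ of $H_3H_2=N_\Gamma/H_1$. By definition [Sa07], $\pi$ has **rank two** if $\pi|_{N_\Gamma}$ is a direct integral of representations $\tilde\rho_1\otimes\tilde\rho_2$.

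We first rewrite this definition. For $k=1,2$, put
$$
Y_k=H_k\cap L,\qquad N_k=H_k\cap N,\qquad Y=Y_1Y_2,\qquad N_0=N_1N_2 .
$$
Then $H_1H_2=Y\ltimes N_0$. We have $N=N_0$ for $E_6$, and $N=N_0\times X_{\alpha_7}$ for $E_7$. In both cases $N_0=N\cap U$.

The roots of $H_k$ other than $\beta_k$ fall into pairs $\{\alpha,\beta_k-\alpha\}$. The coefficient of $\alpha_n$ shows that each pair has one root in $Y_k$ and one in $N_k$. Thus $N_k$ is maximal abelian in $H_k$, and the bracket pairs $\mathfrak y_k$ perfectly with $\mathfrak n_k/\mathbb Re_{\beta_k}$.

Let $\epsilon_k$ be the functional that is $1$ on $e_{\beta_k}$ and $0$ on the other root spaces. We identify a functional $\xi$ with the character $\exp X\mapsto e^{i\xi(X)}$ of any unipotent group on which this formula defines one. Put
$$\Omega=\{t_1\epsilon_1+t_2\epsilon_2:\ t_1t_2\ne0\}\subset\mathfrak n_0^* .$$

If $\rho_k$ has central character $t_k\epsilon_k$, then (II)(a) gives
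$$
\tilde\rho_1=\operatorname{Ind}_{H_3H_2N_1}^{N_\Gamma}t_1\epsilon_1,\qquad 
\tilde\rho_2=\operatorname{Ind}_{H_3N_2H_1}^{N_\Gamma}t_2\epsilon_2 .
$$
The two inducing groups have product $N_\Gamma$ and intersection $H_3N_0$. Hence $\tilde\rho_1\otimes\tilde\rho_2=\operatorname{Ind}_{H_3N_0}^{N_\Gamma}(t_1\epsilon_1+t_2\epsilon_2)$. Therefore $\pi$ has rank two if and only if
$$
\pi|_{N_\Gamma}\cong\operatorname{Ind}_{H_3N_0}^{N_\Gamma}\theta_0,\tag{2}
$$
*where $\theta_0$ is trivial on $H_3$ and its $N_0$-spectral measure is concentrated on $\Omega$.*

Let $C=MB$ be the standard parabolic with Levi factor $AM$, and let $C_0=AMN$. The group $AM$ normalizes $Y$, the group $N_0$ is normal in $C$, and
$$
Y\cong N_\Gamma/H_3N_0\cong C/C_0 .
$$
The next lemma is a form of Gaussian elimination.

**Lemma 3.** *The map $(y,\omega)\mapsto y\omega$ is a diffeomorphism from $Y\times\Omega$ onto a Zariski open set $\mathcal O\subset\mathfrak n_0^*$. This set is $C$-stable, and the projection $p:\mathcal O\to Y=C/C_0$ is $C$-equivariant.*

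*Proof.* By the perfect pairing above, $(y,t)\mapsto y\cdot t\epsilon_k$ is a bijection, with rational inverse, from $Y_k\times\mathbb R^\times$ onto $\{\xi\in\mathfrak n_k^*:\xi(e_{\beta_k})\ne0\}$.

The group $Y_1$ preserves $\mathfrak n_1$. The group $Y_2$ preserves $\mathfrak n_1$ and $\mathfrak n_2$ and fixes $\epsilon_1$. So the equation $\xi=y_1y_2(t_1\epsilon_1+t_2\epsilon_2)$ is equivalent to
$$
\xi|_{\mathfrak n_1}=y_1\cdot t_1\epsilon_1,\qquad (y_1^{-1}\xi)|_{\mathfrak n_2}=y_2\cdot t_2\epsilon_2 .
$$
These equations determine first $(y_1,t_1)$ and then $(y_2,t_2)$ as rational functions of $\xi$. They are solvable exactly when $\xi(e_{\beta_1})\neq0$ and $(y_1^{-1}\xi)(e_{\beta_2})\ne0$. This proves the first assertion.

The second follows because $A$ preserves $\Omega$ and $MN$ fixes it pointwise. ∎

**Lemma 4.** *A representation $\pi$ of rank two has its $N_0$-spectral measure concentrated on $\mathcal O$. It can be realized on $L^2(Y,\mathcal K)=L^2(Y)\otimes\mathcal K$, for some Hilbert space $\mathcal K$, so that:*

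- *$Y$ acts by left translations;*
- *$m\in M$ acts by $f(y)\mapsto f(m^{-1}ym)$;*
- *$\pi(N_0)''$ contains $L^\infty(Y)\otimes1$.*

*Proof.* Realize (2) on functions on $Y$. An element $x\in N_0$ acts by
$$(\pi(x)f)(y)=\theta_0(y^{-1}xy)f(y).$$
So the spectral measure of the fibre over $y$ is concentrated on $y\Omega$. It follows that the spectral measure of $\pi|_{N_0}$ is concentrated on $\mathcal O$, and that its image $\mathsf E$ under $p$ is multiplication by indicator functions on $Y$. The projections of $\mathsf E$ lie in $\pi(N_0)''$.

By Lemma 3, $\mathsf E$ is $C$-equivariant. By (I), the pair $(\pi|_C,\mathsf E)$ is induced from a representation $\theta$ of $C_0$. The pair $(\pi|_{N_\Gamma},\mathsf E)$ is then induced both from $\theta|_{H_3N_0}$ and from $\theta_0$. These two representations are equivalent, again by (I).

Thus $\theta$ is trivial on $H_3$. Since $M$ is connected and has simple Lie algebra, $\theta$ is trivial on $M$. The realization of $\operatorname{Ind}_{C_0}^C\theta$ on functions on $Y$ now has the three stated properties. ∎

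## 3. The reflection argument

**Proposition 5.** *If $\pi$ has rank two, then $\pi(B)''=\pi(P)''$ and $\pi(R)''=\pi(G)''$. For $E_6$ we even have $\pi(B)''=\pi(G)''$.*

*Proof.* Let $i$ be a node outside $J\cup\{n\}$. Thus $i\in\{1,2\}$ for $E_6$ and $i\in\{1,6\}$ for $E_7$. In each case $X_{\alpha_i}\subset Y$, and $i$ has a neighbour $j\in J$.

Let $w\in G$ represent the reflection in $\alpha_i$, and put $B_i=B\cap wBw^{-1}$. This group is normalized by $w$. It contains $A$ and every positive root group except $X_{\alpha_i}$. In particular it contains $N_0$, the group $Y^0=Y\cap B_i$, and the elements $\alpha_j^\vee(t)\in M$ for $t\in\mathbb R^\times$.

By Lemma 4, $\pi(B_i)''$ contains $\mathcal A\otimes1$, where $\mathcal A$ is the von Neumann algebra on $L^2(Y)$ generated by $L^\infty(Y)$, the left translations by $Y^0$, and the conjugations by the $\alpha_j^\vee(t)$.

An operator in the commutant $\mathcal A'$ commutes with $L^\infty(Y)$, so it is multiplication by a function. This function is $Y^0$-invariant, so it is a function on $Y^0\backslash Y\cong X_{\alpha_i}\cong\mathbb R$. Since $(\alpha_i,\alpha_j)=-1$, the element $\alpha_j^\vee(t)$ acts on this line by $t^{-1}$. The function is therefore invariant under all of $\mathbb R^\times$, and so is constant almost everywhere. Hence $\mathcal A$ is the algebra of all bounded operators on $L^2(Y)$.

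The groups $Y$ and $M$ act only on the factor $L^2(Y)$. So $\pi(B_i)''$ contains $\pi(X_{\alpha_i})$ and $\pi(M)$. Conjugating by $\pi(w)$ gives
$$
\pi(X_{-\alpha_i})\subset\pi(B_i)''\subset\pi(B)''.
$$
The groups $B$, $M$ and these two $X_{-\alpha_i}$ generate $P$. Hence $\pi(B)''=\pi(P)''$.

For $E_7$, the groups $P$ and $R$ generate $G$, and $B\subset R$. So $\pi(R)''=\pi(G)''$.

For $E_6$, the diagram automorphism preserves $B$ and each $H_k$, so it preserves rank two. It carries $P$ to a different maximal parabolic $P^*$. Thus $\pi(B)''$ also contains $\pi(P^*)$, and $P$ and $P^*$ generate $G$. ∎

Applying the proposition to $\pi_1\oplus\pi_2$, where both summands have rank two, we get
$$
\operatorname{Hom}_G(\pi_1,\pi_2)=\operatorname{Hom}_R(\pi_1,\pi_2).\tag{3}
$$

## 4. Proof of Theorem 1

Write $\mathfrak u=\mathfrak v\oplus\mathfrak z$, where the roots of $\mathfrak v$ and $\mathfrak z$ satisfy $(\alpha,\beta_1+\beta_2)=1$ and $2$ respectively. The group $Z=\exp\mathfrak z$ is central in $U$. Put $\psi=\epsilon_1+\epsilon_2$.

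**The orbit of $\psi$ in $\mathfrak z^*$.** Since $G$ is simply connected as an algebraic group,
$$S=\Big(\prod_{i\in I}\alpha_i^\vee(\mathbb R^\times)\Big)\ltimes[S,S].$$
Here $[S,S]$ is $Spin(4,4)$ for $E_6$, and $SL_2(\mathbb R)\times Spin(5,5)$ for $E_7$.

A highest weight vector for $S$ in $\mathfrak z$ is also killed by $\mathfrak u$, so it is a multiple of $e_{\beta_1}$. Thus $\mathfrak z$ is irreducible with highest weight $\beta_1$. It is therefore the vector representation of $Spin(n-2,n-2)$, and the factor $SL_2(\mathbb R)$ acts trivially. Since the spin factor lies in $L$, we have $Z\subset N\cap U=N_0$.

The weights $\beta_1$ and $\beta_2$ are opposite on $[S,S]$. So the invariant quadratic form $q$ on $\mathfrak z^*$ can be normalized by
$$q(t_1\epsilon_1+t_2\epsilon_2)=t_1t_2 .$$
For $i\in I$, the element $\alpha_i^\vee(t)$ multiplies $q$ by $t^{-1}$. The spin group is transitive on each nonzero level set of $q$. Hence $A\cdot Spin(n-2,n-2)$ is transitive on $\{q\ne0\}$, and this set is the $R$-orbit of $\psi$.

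Let $S_1=\operatorname{Stab}_S\psi$. Its elements preserve $q$. For $E_7$ this gives $S_1=SL_2(\mathbb R)\times Spin(4,5)$. For $E_6$ it gives $S_1=\mathbb R^\times\ltimes Spin(3,4)$, where $\mathbb R^\times$ consists of the elements $\alpha_1^\vee(t^{-1})\alpha_6^\vee(t)$, which fix both $\epsilon_k$.

**The representation $\hat\sigma$.** A root $\alpha$ of $\mathfrak v$ has inner product $1$ with one $\beta_k$ and $0$ with the other. So exactly one of $\beta_1-\alpha$ and $\beta_2-\alpha$ is a root. It follows that $\psi([\cdot,\cdot])$ is a symplectic form on $\mathfrak v$, and that $\mathfrak v_-=\mathfrak v\cap\mathfrak l$ and $\mathfrak v\cap\mathfrak n$ are complementary Lagrangians. Let $\sigma$ be the irreducible representation of $U$ on which $Z$ acts by $\psi$.

Put $V_-=\exp\mathfrak v_-=U\cap\bar P$ and $D=S_1\cap\bar P$. We claim that $\sigma$ has an extension $\hat\sigma$ to $S_1U$ with
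$$
\hat\sigma|_{DU}\cong\operatorname{Ind}_{DV_-Z}^{DU}(1\otimes\psi).\tag{4}
$$

For $E_6$ we have $D=S_1$, and we take (4) as the definition.

For $E_7$, the roots of $\mathfrak v_-$ and $\mathfrak v\cap\mathfrak n$ have inner products $-1$ and $1$ with $\alpha_7$ respectively. Hence $\mathfrak v=\mathbb R^2\otimes W$ as a symplectic $S_1$-module, where $Spin(4,5)$ acts orthogonally on $W$. Moreover $\mathfrak v_-=\ell\otimes W$ for a line $\ell$, and $D=\operatorname{Stab}_{SL_2}(\ell)\times Spin(4,5)$.

The only roots orthogonal to all roots of $M$ are $\pm\beta_1,\pm\beta_2,\pm\alpha_7$, and none of them occurs in $\mathfrak v$. So the split torus $A\cap M\subset Spin(4,5)$ has no zero weight on $W$. The positive and negative weight spaces of a generic cocharacter are then complementary isotropic subspaces, so $W$ is split. Now (II)(b) gives $\hat\sigma$ and (4).

**Conclusion.** Let $\pi$ have rank two. By Lemma 4, its $Z$-spectral measure is concentrated on the restrictions to $\mathfrak z$ of the elements of $Y\Omega$. Since $Y\subset R$, these lie in $\{q\ne0\}\cong R/S_1U$.

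By (I), $\pi|_R=\operatorname{Ind}_{S_1U}^R\eta$, where $Z$ acts in $\eta$ by $\psi$. By (II), $\eta|_U=1\otimes\sigma$. For $s\in S_1$, the operator $\eta(s)(1\otimes\hat\sigma(s))^{-1}$ commutes with $\eta(U)$, so it has the form $\tau(s)\otimes1$. Thus $\eta=\tau\otimes\hat\sigma$ for a representation $\tau$ of $S_1$. Put $\Psi(\pi)=\tau$. This gives (1).

An $R$-intertwining operator respects the spectral measures of $Z$. So (I) and Schur's lemma give
$$
\operatorname{Hom}_R(\pi_1,\pi_2)\cong\operatorname{Hom}_{S_1U}(\tau_1\otimes\hat\sigma,\tau_2\otimes\hat\sigma)=\operatorname{Hom}_{S_1}(\tau_1,\tau_2).
$$
This proves the uniqueness of $\tau$. Together with (3), it proves Theorem 1. ∎

Formula (1) is also the definition of $\Psi$ in [Sa09, §5]. For $E_7$ the extension $\hat\sigma$ is unique, since $S_1$ is perfect. For $E_6$, another choice of extension twists $\Psi$ by a fixed character.

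## 5. Proof of Theorem 2

**Lemma 6.** *Let $\pi$ be a representation of $G$ on $L^2(\mathfrak n^*,\mu)$, with $\mu$ a $\sigma$-finite measure, such that*
$$
\pi(\exp X)f(\xi)=e^{i\xi(X)}f(\xi),\qquad \pi(l)f(\xi)=f(l^{-1}\xi)\qquad(X\in\mathfrak n,\ l\in[L,L]).\tag{5}
$$
*If $\xi|_{\mathfrak n_0}\in\mathcal O$ for $\mu$-almost every $\xi$, then $\pi$ has rank two.*

*Proof.* Let $\tilde\Omega\subset\mathfrak n^*$ be the preimage of $\Omega$. It equals $\Omega$ for $E_6$. For $E_7$ it equals $\Omega+\mathbb R\epsilon_3$, where $\epsilon_3$ is dual to $e_{\alpha_7}$. In both cases $M$ fixes it pointwise.

By Lemma 3, the preimage of $\mathcal O$ is $Y\tilde\Omega\cong Y\times\tilde\Omega$. Since $\mu$ is $Y$-invariant, it is a product $dy\otimes\nu$ in these coordinates. Now (5) says that $\pi|_{N_\Gamma}$ has the form (2), where $\theta_0$ acts on $L^2(\tilde\Omega,\nu)$, with $H_3$ acting trivially and $N_0$ by multiplication by characters. ∎

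**The rank of $\pi_\chi$.** The set $N\bar P$ is open and conull in $G$, so $\pi_\chi$ is realized on $L^2(N)$. There $N$ acts by translation and $[L,L]$ by conjugation. The Fourier transform gives (5) with $\mu$ Lebesgue measure. Since $\mathcal O$ is Zariski open and nonempty, Lemma 6 shows that $\pi_\chi$ has rank two.

**The image of $\pi_\chi$.** The set $R\bar P$ is open and conull, so
$$\pi_\chi|_R=\operatorname{Ind}_{R\cap\bar P}^R\chi,\qquad R\cap\bar P=(S\cap\bar P)V_- .$$
Induce first to $(R\cap\bar P)\ltimes Z$ and take the Fourier transform on $Z$. The result is $\chi\otimes L^2(\mathfrak z^*)$.

The group $S\cap\bar P$ contains $A\cdot Spin(n-2,n-2)$, so it is transitive on the conull set $\{q\ne0\}$. The stabilizer of $\psi$ in $(R\cap\bar P)Z$ is $DV_-Z$. Therefore, by (4) and the projection formula,
$$
\pi_\chi|_R\cong\operatorname{Ind}_{DV_-Z}^R(\chi\otimes\psi)
\cong\operatorname{Ind}_{DU}^R(\chi\otimes\hat\sigma)
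\cong\operatorname{Ind}_{S_1U}^R\big((\operatorname{Ind}_D^{S_1}\chi)\otimes\hat\sigma\big).
$$
In both types we obtain
$$
\Psi(\pi_\chi)=\operatorname{Ind}_{S_1\cap\bar P}^{S_1}\chi .
$$

For $E_6$ this is $\chi|_{S_1}$. For $E_7$, the group $S_1\cap\bar P$ is the product of a Borel subgroup of $SL_2(\mathbb R)$ and $Spin(4,5)$, and $\chi(\alpha_7^\vee(t))=\chi_0(t)$. So we get the stated principal series.

By Theorem 1, $\pi_\chi$ is irreducible exactly when $\Psi(\pi_\chi)$ is. A unitary principal series of $SL_2(\mathbb R)$ is irreducible exactly when $\chi_0\ne\operatorname{sgn}$ [Kn, Ch. II]. This proves Theorem 2. ∎

For $E_7$, every proper parabolic with abelian unipotent radical is conjugate to $\bar P$. For $E_6$ there is one other conjugacy class. The same proof covers it, with node $1$ in place of node $6$; this changes $\hat\sigma$ at most by a character. So its principal series also lie in $\Pi_2(G)$ and correspond to characters of $S_1$.

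## 6. Two complements

Nothing in this section is needed for Theorems 1 and 2.

### The complementary series and its endpoint

Let $G$ be of type $E_7$. Theorem 1.3 of [Sa09] concerns the complementary series $\pi_s$, $0\le s<1$, and the unitary subquotient $\pi^\circ$ at $s=1$. As in [Sa09], we take their construction from [BSZ, Corollary 8.7 and Theorem 8.11]; for $\pi^\circ$ see also [DS, Theorem 1.1].

After conjugation by the longest Weyl element, that construction says the following. Identify $\mathfrak n^*$ with the split exceptional Jordan algebra, with its irreducible cubic form $\det$. The representations $\pi_s$ and $\pi^\circ$ are irreducible and have models of the form (5). For $\pi_s$, the measure $\mu$ is equivalent to Lebesgue measure. For $\pi^\circ$, it is a smooth measure on the $26$-dimensional manifold of elements of Jordan rank two, which lies in $\{\det=0\}$.

**Theorem 7.** *The representations $\pi_s$ and $\pi^\circ$ belong to $\Pi_2(G)$, and $\Psi(\pi^\circ)$ is trivial.*

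*Proof.* Lemma 6 applies at once to $\pi_s$.

The $\epsilon_k$ span the diagonal of the Jordan algebra, and $\det$ is $Y$-invariant. So, up to a nonzero constant,
$$\det\big(y(t_1\epsilon_1+t_2\epsilon_2+t_3\epsilon_3)\big)=t_1t_2t_3 .$$
The irreducible hypersurface $\{\det=0\}$ therefore meets the Zariski open set $Y\tilde\Omega$ in the nonempty set $\{t_3=0\}$. The rest of the hypersurface has dimension at most $25$, so it is null for the measure $\mu$ of $\pi^\circ$. By Lemma 6, $\pi^\circ$ has rank two.

We finish as in [Sa09, §8]. Restriction to $\mathfrak n_0$ is injective on $\{t_3=0\}$, so $\pi^\circ(N_0)''=L^\infty(\mu)$ is maximal abelian. Hence $\pi^\circ(U)'$ is abelian. By (1), $\pi^\circ|_U$ is a direct sum of $\dim\Psi(\pi^\circ)$ copies of one representation. So $\Psi(\pi^\circ)$ is a character, and it is trivial because $S_1$ is perfect. ∎

### The image of $\Psi$

**Corollary 8.** *For every $\pi$ of rank two, $\Psi(\pi)$ is trivial on the spin factor of $S_1$. For $E_7$, the map $\Psi$ therefore injects $\Pi_2(G)$ into the unitary dual of $SL_2(\mathbb R)$. For $E_6$, the map $\chi\mapsto\pi_\chi$ is a bijection from the unitary characters of $\bar P$ onto $\Pi_2(G)$.*

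*Proof.* Put $\tau=\Psi(\pi)$ and $F=C\cap S_1$. The group $F$ contains $M$ and preserves $\mathfrak v\cap\mathfrak n$. So it fixes $\psi$ as an element of $\mathfrak n_0^*$, and Lemma 3 gives $F\subset C_0$. By (II) and Schur's lemma, for some character $\kappa$ of $F$,
$$\hat\sigma|_{FU}\cong\operatorname{Ind}_{FN_0}^{FU}(\kappa\otimes\psi).$$

The torus $A$ is transitive on $\Omega$, so $C$ is transitive on $\mathcal O$. Hence the $C$-orbit of $\psi$ in $\mathfrak z^*$ is open and conull. Restricting (1) to $C$ gives
$$
\pi|_C\cong\operatorname{Ind}_{FU}^C(\tau\otimes\hat\sigma)\cong\operatorname{Ind}_{FN_0}^C(\kappa\tau\otimes\psi).
$$
Here $N_0$ acts on the fibre over $cFN_0$ by the character $c\psi$. So, by (I), the representation $\theta$ in the proof of Lemma 4 is $\operatorname{Ind}_{FN_0}^{C_0}(\kappa\tau\otimes\psi)$.

We have $C_0=AFN_0$, and $\kappa$ is trivial on the perfect group $M$. Thus $\theta|_M$ is a direct integral of $A$-conjugates of $\tau|_M$. Since $\theta|_M$ is trivial, so is $\tau|_M$. The spin factor of $S_1$ is connected, has simple Lie algebra and contains $M$, so $\tau$ is trivial on it.

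For $E_6$, an irreducible $\tau$ is therefore a character $\chi_0$ of $S_1/Spin(3,4)=\mathbb R^\times$. By Theorem 2 it equals $\Psi(\pi_\chi)$ for exactly one $\chi$, namely $\chi_0\circ\varpi_6$. Theorem 1 then gives $\pi\cong\pi_\chi$. ∎
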